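\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\hV}{\widehat V}
\DeclareMathOperator*{\osc}{osc}

\title{\sc Optimal stopping with integral criteria in any dimension, without global integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guerra, Nunes and Oliveira expressed the value of stopping an integral functional of a one-dimensional diffusion through the maximal intervals on which a Dirichlet problem has a positive solution. They assumed that the total expected positive reward is finite. We extend their theorem to diffusions with measurable coefficients in any dimension $d$, under local conditions that reduce to theirs when $d=1$, and we remove the global assumption. For $d\ge2$, the value function, finite or not, is the upper envelope of the positive Dirichlet solutions, for discount rates and rewards of any sign and growth. For every one-dimensional diffusion this unconditional statement is false. Wherever the value is finite, a corresponding description holds for right-continuous strong Markov processes in general.

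\medskip\noindent
{\bf AMS (2020) Subject Classifications.} Primary 60G40; secondary 60J60, 60J45, 35R35.
\end{abstract}

\section{Introduction}

Optimal stopping of Markov processes has been studied through excessive functions (Dynkin \cite{Dy}, Dayanik and Karatzas \cite{DK}), through variational inequalities (Bensoussan and Lions \cite{BeL}, Lamberton and Zervos \cite{LZ}), and through changes of measure (Beibel and Lerche \cite{BL}). We refer to Peskir and Shiryaev \cite{PeS} for the general theory.

Our subject is the maximization over stopping times $\tau$ of
\begin{equation}\label{outcome}
J(x,\tau)=\E_x\int_0^\tau e^{-\rho_t}\Pi(X_t)\,dt,\qquad \rho_t=\int_0^t r(X_s)\,ds,
\end{equation}
where both $r$ and $\Pi$ may change sign. The main case is that of a diffusion
\begin{equation}\label{SDE}
dX_t=\alpha(X_t)\,dt+\sigma(X_t)\,dW_t
\end{equation}
in a domain $I\subset\R^d$, with explosion time $\tau_I$.

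For $d=1$ and irregular coefficients, R\"uschendorf and Urusov \cite{RU} and Belomestny, R\"uschendorf and Urusov \cite{BRU} treated rewards of two-sided form. Guerra, Nunes and Oliveira \cite[Theorem 4.1]{GNO} allowed $\Pi$ to have any shape. They considered the intervals on which the solution of $\frac12\sigma^2v''+\alpha v'-rv+\Pi=0$ with zero boundary values is positive. The value function $V$ equals this solution on each maximal such interval, and vanishes elsewhere. Besides local integrability of the coefficients, their theorem assumes that
\begin{equation}\label{global}
\E_x\int_0^{\tau_I}e^{-\rho_t}\Pi^+(X_t)\,dt<+\infty .
\end{equation}
Crocce and Mordecki \cite{CM} give a related one-dimensional algorithm for terminal rewards.

Several results beyond one-dimensional diffusions are close to ours. Palczewski and Stettner \cite{PS} study ergodic Feller processes with $r\ge0$. Cole and Ransford \cite{CR} show that, for $d\ge2$, optimizing over Jensen measures gives the same value as optimizing over harmonic measures of domains; this corresponds to undiscounted Brownian motion. Bou-Rabee, Peres and Sava-Huss \cite{BPS} identify the odometer of the divisible sandpile with an undiscounted problem of type \eqref{outcome} for a random walk, and describe it through finite connected sets. Brownian motion with a constant negative $r$ corresponds to partial balayage for the Helmholtz equation, studied by Kow, Larson, Salo and Shahgholian \cite{KLSS} and by Gardiner and Sj\"odin \cite{GS}. The latter describe the solution whenever a compactly supported non-negative supersolution exists. For control problems with a discount rate of variable sign, see Bertucci, Lasry and Lions \cite{BLL}.

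We ask how much of the theorem of \cite{GNO} remains true when both \eqref{global} and the restriction $d=1$ are dropped. If $V$ is finite, the description by maximal domains holds in every dimension, together with smooth fit (Theorem \ref{T maximal}). A version of it holds for general strong Markov processes, which may jump or degenerate (Theorem \ref{T general}).

Finiteness of $V$ is, however, a hypothesis on the unknown. Our main result, Theorem \ref{T main}, says that it can be removed exactly when $d\ge2$: the value function is then always the upper envelope of the positive Dirichlet solutions. The difficulty comes from negative discount rates, for which $V$ may be infinite even on a bounded domain with bounded data, so that localization does not help. In dimension one, the envelope can be bounded while $V\equiv+\infty$. The proof for $d\ge2$ perforates the domain with balls and then shrinks them, a device used by Hansen and Netuka \cite{HN} to approximate convex combinations of harmonic measures.

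Section \ref{S setting} states the assumptions, and Section \ref{S background} fixes notation and recalls two estimates of Krylov. The theorems are in Section \ref{S results}. Section \ref{S examples} gives examples that mark their limits, and Section \ref{S proofs} contains the proofs.

\section{Problem setting}\label{S setting}

Let $I$ be a Borel subset of a Polish space. Let $(X,P_x)$ be a right-continuous, time-homogeneous Markov process in $I$ with Borel transition function and $P_x\{X_0=x\}=1$. We suppose that $X$ is strong Markov with respect to a right-continuous complete filtration $\{\mathcal F_t\}$. At its lifetime $\tau_I\le+\infty$ it moves to an isolated cemetery point. Time integrals stop at $\tau_I$, and $e^{-\rho_S}f(X_S)$ means $0$ on $\{S\ge\tau_I\}$. Given Borel functions $r,\Pi:I\to\R$, put
\[
w=1+|r|+|\Pi|,\qquad \Lambda_t=\int_0^tw(X_s)\,ds,\qquad A^\pm_t=\int_0^te^{-\rho_s}\Pi^\pm(X_s)\,ds .
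\]
Our general assumption only ensures that these integrals make sense.

\begin{assumption}\label{A general}
For every $x\in I$, $P_x$-almost surely, $\Lambda_t<+\infty$ for all $t<\tau_I$.
\end{assumption}

Let $\mathcal T_x$ be the set of stopping times with $\E_xA^-_\tau<+\infty$. We define
\[
J(x,\tau)=\E_xA^+_\tau-\E_xA^-_\tau,\qquad V(x)=\sup_{\tau\in\mathcal T_x}J(x,\tau)\in[0,+\infty],\qquad C=\{V>0\}.
\]
For any other stopping time the difference defining $J$ is $-\infty$ or undefined. In particular, under \eqref{global}, $V$ is the value function of \cite{GNO}.

For diffusions we use the following version of the Engelbert--Schmidt conditions. Here $|\sigma|^2=\operatorname{tr}\sigma\sigma^{\top}$, and a \emph{domain} is a non-empty connected open set.

\begin{assumption}\label{A diffusion}
The set $I$ is a domain in $\R^d$. Under each $P_x$, $X$ is a weak solution of \eqref{SDE}, with Borel coefficients, up to its explosion time $\tau_I$. We have $|\sigma|>0$, the matrix $\sigma\sigma^\top/|\sigma|^2$ is uniformly positive definite on compact subsets of $I$, and
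\[
\frac{1+|\alpha|+|r|+|\Pi|}{|\sigma|^2}\in L^d_{\rm loc}(I).
\]
\end{assumption}

For $d=1$ these are exactly the local conditions of \cite{GNO}. Uniqueness in law is not required, so $X$ may be any strong Markov solution. Assumption \ref{A diffusion} implies Assumption \ref{A general}, by \eqref{K1} below.

\section{Background and notation}\label{S background}

For $l\ge0$ let $T_l=\tau_I\wedge\inf\{t:\Lambda_t\ge l\}$. Then $T_l\le l$ and $T_l\uparrow\tau_I$, and $\rho$, $A^+$, $A^-$ are bounded up to time $T_l$. For a Borel set $D\subset I$ let $\tau_D=\inf\{t\ge0:X_t\notin D\}$ and
\[
G_Df(x)=\E_x\int_0^{\tau_D}e^{-\rho_t}f(X_t)\,dt,\qquad H_Df(x)=\E_x\big[e^{-\rho_{\tau_D}}f(X_{\tau_D})\big].
\]
We write $G_D^0$, $H_D^0$ for these operators when $r$ is replaced by $0$. The inequality $e^{-\rho_t}\le1+\int_0^te^{-\rho_s}r^-(X_s)\,ds$, Fubini's theorem and the Markov property give
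\begin{equation}\label{resolvent}
\E_x\sup_{t<\tau_D}e^{-\rho_t}\le1+G_Dr^-(x),\qquad G_Df\le(1+G_Dr^-)\sup G^0_Df\quad(f\ge0).
\end{equation}
If $G_D|\Pi|$ is finite, we put $v^D=G_D\Pi$. This function vanishes outside $D$, and $v^D\le V$. It is the probabilistic solution of the Dirichlet problem in $D$ with zero boundary values.

\begin{defi}
A Borel set $D$ is \emph{positive} if $G_D|\Pi|$ is finite and $v^D>0$ on $D$.
\end{defi}

For the rest of this section, Assumption \ref{A diffusion} holds. We write $B(y,R)$ for open balls, $|\Gamma|$ for Lebesgue measure, $\Omega\Subset I$ if $\overline\Omega$ is a compact subset of $I$, and $\|f\|_D$ for the norm of $f/|\sigma|^2$ in $L^d(D)$. For each open $\Omega\Subset I$ there are constants $N,\mu\ge1$ such that
\begin{align}
G^0_Uf&\le N\operatorname{diam}(U)\,\|f\|_U,\label{K1}\\
P_x\{X\text{ hits }\Gamma\text{ before }\tau_B\}&\ge N^{-1}\big(|\Gamma|/R^d\big)^\mu.\label{K2}
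\end{align}
In \eqref{K1}, $U\subset\Omega$ is open and $f\ge0$ is Borel. In \eqref{K2}, $B=B(y,R)\subset\Omega$, $\Gamma\subset B$ is compact and $x\in B(y,R/2)$.

Krylov proved these estimates for It\^o processes with a bounded, uniformly positive definite diffusion matrix and a drift dominated by an $L^d$ function of the position; see \cite[Theorem 1.1]{Kr1} and \cite[Corollary 4.3]{Kr2}, the latter restated in \cite[Section 3]{Kr3}. To apply his results, run $X$ with the clock $\int|\sigma(X_s)|^2ds$ until $\tau_\Omega\wedge t$, continue it as a Brownian motion, and let $t\to\infty$. For $d=1$ both estimates follow directly from the scale function and the Green function of an interval.

By \eqref{K1}, $\Lambda_{\tau_\Omega}$ is integrable and $X$ spends no time in Lebesgue-null sets. It\^o's formula for $|X-y|^2$, with \eqref{K1} applied to $|\alpha|$, also gives
\begin{equation}\label{exit}
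G^0_{B(y,R)}(|\sigma|^2)(y)\ge R^2/2\qquad\text{for all sufficiently small }R.
\end{equation}
Below, $N$ denotes constants that depend on $\Omega$ and the coefficients and may change from line to line.

\begin{defi}
An open set $D\Subset I$ is \emph{subcritical} if $G_Dw$ is bounded. Let $\mathcal P$ be the family of positive subcritical domains, and let
\[
\hV(x)=\sup_{D\in\mathcal P}v^D(x)\qquad(\sup\emptyset=0).
\]
A domain is \emph{maximal} if it is the union of an increasing sequence in $\mathcal P$ and is not properly contained in another such union.
\end{defi}

By \eqref{resolvent} and \eqref{K1}, $D$ is subcritical if and only if $G_Dr^-$ is bounded. Thus subcriticality does not depend on $\Pi$, and it is automatic when $r\ge0$. Clearly $\hV\le V$.

\section{Main results}\label{S results}

The proofs of the three theorems below are given in Section \ref{S proofs}.

\begin{teo}\label{T main}
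Suppose that Assumption \ref{A diffusion} holds.
\begin{itemize}
\item[a)] If $d\ge2$, then $V=\hV$ on $I$, as functions with values in $[0,+\infty]$.
\item[b)] If $d=1$, then $V=\hV$ provided that $V$ is finite at one point. This proviso cannot be dropped for any diffusion: given $X$, there are $r$ and $\Pi$ satisfying Assumption \ref{A diffusion} for which $\hV\le4$ and $V\equiv+\infty$.
\end{itemize}
\end{teo}

\begin{teo}\label{T maximal}
Suppose that Assumption \ref{A diffusion} holds, with $d\ge1$. Then either $V\equiv+\infty$, or $V$ is finite and continuous. In the second case:
\begin{itemize}
\item[a)] The maximal domains $D_1,D_2,\dots$ are the connected components of $C$. Along any increasing sequence of sets $D\in\mathcal P$ with union $D_k$, the functions $v^D$ increase to a limit $v^{D_k}$ that does not depend on the sequence, and
\[
V(x)=\begin{cases}v^{D_k}(x)&\text{for }x\in D_k,\quad k=1,2,\dots,\\ 0&\text{for }x\in I\setminus\bigcup_kD_k.\end{cases}
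\]
\item[b)] At every point of $I\setminus C$, the function $V$ is differentiable with zero gradient.
\item[c)] We have $\Pi\le0$ almost everywhere in $I\setminus C$, and
$e^{-\rho_t}V(X_t)+\int_0^te^{-\rho_s}(\Pi\chi_C)(X_s)\,ds$
is a local martingale on $[0,\tau_I[$.
\end{itemize}
\end{teo}

Statement c) is the Hamilton--Jacobi--Bellman equation in martingale form. For $d\ge2$, the two theorems together show that $V$ is finite if and only if the functions $v^D$, $D\in\mathcal P$, are bounded at a single point.

If $d=1$ and the assumptions of \cite{GNO} hold, then $V\le G_I\Pi^+<+\infty$. Moreover, every interval $]a,b[\Subset I$ is subcritical, and $v^{]a,b[}$ agrees on it with their function $v^{[a,b]}$ \cite[Proposition 6.1 and Lemma 6.6]{GNO}. Hence Theorem \ref{T maximal} contains \cite[Theorem 4.1]{GNO}.

For a general process, define
\[
\gamma(x)=\inf\left\{\frac{\E_xA^-_\tau}{\E_xA^+_\tau}:\ \tau\in\mathcal T_x,\ \E_xA_\tau^+>0\right\},\qquad C_\theta=\{\gamma<\theta\},\qquad I_0=\{V<+\infty\},
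\]
with $\inf\emptyset=+\infty$. Note that $C_1=C$.

\begin{teo}\label{T general}
Suppose only that Assumption \ref{A general} holds.
\begin{itemize}
\item[a)] For every $x\in I$, $\displaystyle V(x)=\int_0^1G_{C_\theta}\Pi^+(x)\,d\theta$, whether this is finite or not.
\item[b)] Every positive set lies in $C$. The sets $C_\theta\cap I_0$, $0<\theta<1$, are positive and increase to $C\cap I_0$. For $x\in I_0$,
\[
V(x)=\lim_{\theta\uparrow1}v^{C_\theta\cap I_0}(x)=\sup_{D\text{ positive}}v^D(x).
\]
Also, $v^{D_n}(x)\to V(x)$ for any positive sets $D_n$ with $\tau_{D_n}\to\tau_C$ $P_x$-almost surely.
\item[c)] For $x\in I_0$, an optimal $\tau\in\mathcal T_x$ exists if and only if $G_C\Pi^-(x)<+\infty$. In that case $\tau_C$ is the smallest optimal stopping time.
\end{itemize}
\end{teo}

The function $\gamma$ is an index of Gittins type. The idea behind a), integrating the derivative of the value with respect to a parameter, is due to Whittle \cite{Wh}. It was developed under integrability conditions by El Karoui and Karatzas \cite{EKK}, Bank and El Karoui \cite{BEK}, and El Karoui and F\"ollmer \cite{EKF}. We do not determine which processes outside Assumption \ref{A diffusion} satisfy the envelope formula in b) at points of infinite value.

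\section{Examples}\label{S examples}

\underline{Example 1: failure in dimension one.}
Let $X=\sqrt2\,W$ on an open interval $I\supset[0,4\pi/3]$, and let
\[
r=-1,\qquad f(x)=\cos3x,\qquad \Pi=f''+f=-8\cos3x .
\]
An interval $D=\,]m-l,m+l[\,\Subset I$ is subcritical exactly when $l<\pi/2$. In that case $v^D=H_Df-f$, and for $|z|\le l$,
\[
H_D1(m+z)=\frac{\cos z}{\cos l},\qquad
H_Df(m+z)=\frac{\cos3l}{\cos l}\cos3m\cos z-\frac{\sin3l}{\sin l}\sin3m\sin z .
\]
The two quotients in the last formula are at most $3$ in absolute value. So $|H_Df|\le3$ by the Cauchy--Schwarz inequality, and $\hV\le4$.

On the other hand, by Lemma \ref{L DPP} b) below, $u=V+f$ satisfies $u\ge H_Du$ for each such $D$. Since $u\ge f=1$ at $0$, $2\pi/3$ and $4\pi/3$, we get $u\ge1$ on $[0,4\pi/3]$. Hence $u(2\pi/3)\ge1/\cos l$ for every $l<\pi/2$. Thus $V(2\pi/3)=+\infty$, and $V\equiv+\infty$ by Theorem \ref{T maximal}.

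The example transfers to any one-dimensional diffusion in Assumption \ref{A diffusion}. Choose a scale function $p$ with $p(I)\supset[0,4\pi/3]$, and put $q=\frac12(\sigma p')^2$, $r=-q$ and $\Pi=-8q\cos3p$. Then $r/\sigma^2$ and $\Pi/\sigma^2$ are continuous. Running $p(X)$ with the clock $\int q(X_s)\,ds$ gives the problem above.

\medskip\noindent
\underline{Example 2: the exponent $d$ is sharp for smooth fit.}
Let $X$ be Brownian motion in the unit ball of $\R^d$, $d\ge2$. Take $r=0$, $u(x)=|x|(1-|x|)$ and $\Pi=-\frac12\Delta u=d-\frac{d-1}{2|x|}$ for $x\neq0$. Then $J(x,\tau)=u(x)-\E_xu(X_\tau)$, so $V=u$. Here $\Pi\in L^p$ for every $p<d$, but $V$ is not differentiable at the stopping point $0$.

\medskip\noindent
\underline{Example 3: a finite value without \eqref{global}.}
Let $X$ be Brownian motion in $\R^d$, and let $B=B(0,1)$. Let $\lambda_1$ and $\varphi>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\frac12\Delta$ in $B$. Take a ball $B'$ at positive distance from $B$, a number $\lambda\in[0,\lambda_1]$, and
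\[
r=-\lambda,\qquad u(x)=\big((1-|x|^2)^+\big)^3,\qquad \Pi=-\tfrac12\Delta u-\lambda u-\chi_{B'} .
\]
It\^o's formula gives $V\le u$. On $B_l=B(0,l)$, $l<1$, we have $v^{B_l}=u-(1-l^2)^3H_{B_l}1$. Comparison with $\varphi$ shows that $H_{B_l}1=O(1/(1-l))$. Therefore $V=u$, and $B$ is the only maximal domain.

Condition \eqref{global} fails whenever $\lambda>0$. If $\lambda=\lambda_1$, the eigenfunction expansion gives $G_B\Pi^-=+\infty$ in $B$. Then no optimal stopping time exists in $B$, and the limit in Theorem \ref{T maximal} a) cannot be replaced by $G_B\Pi$. A similar critical case appears in \cite[Proposition 1.3]{GS}.

Finally, let $\lambda=0$ and $d\ge2$. By \cite[Proposition 4.1]{GNO}, the solution on a maximal interval extends to a non-negative solution on all of $I$. Here $u|_B$ has no extension $v$ solving $\frac12\Delta v+\Pi=0$ in $\R^d$ at all. Indeed, $v-u$ would be harmonic in the connected set $\R^d\setminus\overline{B'}$ and zero in $B$, hence compactly supported. This is incompatible with $\frac12\Delta(v-u)=\chi_{B'}$.

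\section{Proofs}\label{S proofs}

\subsection{Some preliminary results}

The first lemma uses only Assumption \ref{A general}.

\begin{lemma}\label{L DPP}
The function $V$ is Borel, and the following hold for every $x\in I$.
\begin{itemize}
\item[a)] Among the stopping times $\tau\le T_n$ there is a smallest maximizer $\tau_n$ of $J(x,\cdot)$. Moreover, $\tau_n\uparrow\tau_C$ almost surely and $0\le J(x,\tau_n)\uparrow V(x)$.
\item[b)] For $S\in\mathcal T_x$, $\ V(x)\ge J(x,S)+\E_x[e^{-\rho_S}V(X_S)]$.
\item[c)] For $\tau\in\mathcal T_x$ and any stopping time $S$, $\ J(x,\tau)\le J(x,\tau\wedge S)+\E_x[e^{-\rho_S}V(X_S)\chi_{\{S<\tau\}}]$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y=A^+-A^-$ and $V_l(x)=\sup_{\tau\le T_l}J(x,\tau)$. By monotone convergence, $J(x,\tau\wedge T_l)\to J(x,\tau)$ for $\tau\in\mathcal T_x$, so $V_l\uparrow V$.

The process $Y_{t\wedge T_n}$ is bounded, continuous and constant after time $n$. Its Snell envelope $Z^n$ is therefore a bounded right-continuous supermartingale, and the first time $\tau_n\le T_n$ at which the two processes agree is the smallest optimal stopping time \cite[Appendix D]{KS}. We claim that
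\begin{equation}\label{snell}
Z^n_t=Y_t+e^{-\rho_t}V_{n-\Lambda_t}(X_t)\qquad\text{for }t<T_n .
\end{equation}
Fix a stopping time $S$, and allow stopping only on the grid $S+2^{-j}\{0,1,2,\dots\}$. By backward induction and the strong Markov property, the conditional value on $\{S<T_n\}$ is $Y_S+e^{-\rho_S}F_j(X_S,n-\Lambda_S)$, where $F_j$ is a Borel function independent of $x$ and $S$. These values increase to $Z^n_S$ as $j\to\infty$, because the payoff is bounded and continuous. For the same reason $F_j(y,l)\uparrow V_l(y)$. Hence $V_l(y)$ is jointly Borel and \eqref{snell} holds at $S$. The optional section theorem gives \eqref{snell}.

By \eqref{snell}, the sequence $\tau_n$ increases to a limit $\tau_\infty\le\tau_C$, and $Z^m_{\tau_n}=Y_{\tau_n\wedge T_m}$ for $m\le n$. Thus
\[
\E_xZ^m_{\tau_\infty}\le\lim_n\E_xZ^m_{\tau_n}=\E_xY_{\tau_\infty\wedge T_m},
\]
which forces $Z^m_{\tau_\infty}=Y_{\tau_\infty\wedge T_m}$. Letting $m\to\infty$ in \eqref{snell}, we find $V(X_{\tau_\infty})=0$ on $\{\tau_\infty<\tau_I\}$. So $\tau_\infty=\tau_C$, and a) follows.

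For b), let $n\to\infty$ in $V(x)\ge\E_xZ^n_S$. For c), let $n\to\infty$ in
\[
J(x,\tau\wedge T_n)-J(x,\tau\wedge S\wedge T_n)\le\E_x\big[(Z^n_S-Y_{S\wedge T_n})\chi_{\{S<\tau\}}\big].\qedhere
\]
\end{proof}

For an open set $D$ and a Borel function $g$ with $|g|\le3w$, let $V[D,g]$ be the value function for the reward $g$ and the process killed at $\tau_D$. We extend it by zero outside $D$. Lemma \ref{L DPP} applies to $V[D,g]$, with $T_n\wedge\tau_D$ in place of $T_n$.

In the rest of this subsection, Assumption \ref{A diffusion} holds. Call an open set $U\Subset I$ \emph{small} if $G^0_Uw\le\frac12$. Khasminskii's lemma \cite{CZ} then gives $\E_xe^{\Lambda_{\tau_U}}\le2$. Together with \eqref{resolvent}, this yields
\begin{equation}\label{small}
H_U1\le2,\qquad G_Uw\le1,\qquad G_Uf\le2\sup G_U^0f\quad(f\ge0).
\end{equation}
By \eqref{K1}, every open $D\Subset I$ contains a compact set $K$ such that $D\setminus K$ is small.

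The next lemma is the Krylov--Safonov Harnack inequality (compare \cite{Kr3}). We include the standard argument in order to cover the discount factor.

\begin{lemma}\label{L Harnack}
For each open $\Omega\Subset I$ there are $N,R_0>0$ with the following property. Every ball $B=B(y,R)\subset\Omega$ with $R\le R_0$ is small, and for every Borel $g:\partial B\to[0,+\infty]$ the function $h=H_Bg$ satisfies
\[
\sup_{B(y,R/4)}h\le N\inf_{B(y,R/4)}h .
\]
If $g$ is bounded, $h$ is continuous in $B$. The same holds for $H^0_B$.
\end{lemma}

\begin{proof}
Smallness follows from \eqref{K1}. By monotone convergence we may take $g$ bounded.

Let $B'=B(z,\varrho)\Subset B$ and $h^0=H^0_{B'}h$. In a concentric ball $B''\subset B'$, the function $h^0$ lies on one side of the midpoint of its range over $\overline{B''}$ on at least half of the volume. Apply \eqref{K2} to a compact subset of that set, and use the strong Markov property. This shows that the oscillation of $h^0$ decreases by a fixed factor when the radius is divided by $4$. Also, $|h-h^0|\le G_{B'}w\,\sup_{\overline{B'}}h\le N\varrho\sup_{\overline{B'}}h$. Hence, for some $\beta>0$,
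\begin{equation}\label{osc}
\osc_{B(z,\kappa\varrho)}h\le N(\kappa^\beta+\varrho)\sup_{\overline{B'}}h,\qquad 0<\kappa<1 .
\end{equation}
In particular, $h$ is continuous.

Let $x\in B(y,R/4)$, and let $S$ be the hitting time of a compact set $\Gamma\subset B$. The Cauchy--Schwarz inequality gives $P_x\{S<\tau_B\}^2\le2\,\E_x[e^{-\rho_S}\chi_{\{S<\tau_B\}}]$. So, by \eqref{K2},
\begin{equation}\label{weak}
h(x)\ge N^{-1}\big(|\Gamma|/R^d\big)^{2\mu}\min_\Gamma h .
\end{equation}
Suppose that $h$ does not vanish identically in $B(y,R/4)$. Put $p=2\mu d$, let $z$ maximize $(R/2-|z-y|)^ph(z)$ over $\overline{B(y,R/2)}$, and let $\varrho=(R/2-|z-y|)/2$. Then $h\le2^ph(z)$ on $\overline{B(z,\varrho)}$. If $\kappa$ and $R_0$ are small enough, \eqref{osc} gives $h\ge h(z)/2$ on $\Gamma=\overline{B(z,\kappa\varrho)}$. By \eqref{weak}, $(\varrho/R)^ph(z)\le Nh(x)$. By the choice of $z$, $\sup_{B(y,R/4)}h\le(8\varrho/R)^ph(z)$, which completes the proof.
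\end{proof}

\begin{lemma}\label{L regular}
Let $D\subset I$ be a domain, $|g|\le3w$ and $u=V[D,g]$. Then either $u\equiv+\infty$ in $D$, or $u$ is finite and continuous in $D$. For balls $B=B(y,R)\subset D$ as in Lemma \ref{L Harnack},
\begin{equation}\label{growth}
\sup_{B(y,R/4)}u\le N\Big(\inf_{B(y,R/4)}u+R\|g\|_B\Big).
\end{equation}
If $D\Subset I$ and $u$ is finite, then $u$ is bounded. In particular, a domain $D\Subset I$ is subcritical as soon as $G_Dw$ is finite at one of its points.
\end{lemma}

\begin{proof}
For a small set $U\subset D$, Lemma \ref{L DPP} b) and c) with $S=\tau_U$ give
\begin{equation}\label{almost}
H_Uu-G_U|g|\le u\le H_Uu+G_U|g| .
\end{equation}
Lemma \ref{L Harnack}, \eqref{small} and \eqref{K1} now imply \eqref{growth}. Hence $\{u=+\infty\}$ is open and closed in $D$, and if it is empty then $u$ is locally bounded. In that case $H_Bu$ is continuous in sufficiently small balls $B\Subset D$. Since $\sup G_B|g|\to0$ as $B$ shrinks, $u$ is continuous.

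If $D\Subset I$, take $U=D\setminus K$ small, with $K\subset D$ compact. Then \eqref{almost} gives $u\le3+2\max_Ku$. The last assertion, a form of the gauge theorem \cite{CZ}, is the case $g=w$.
\end{proof}

We next charge an additional running cost, which makes the continuation region subcritical. For a domain $\Omega\Subset I$ and $0\le\varepsilon\le2$, put
\[
u_\varepsilon=V[\Omega,\Pi-\varepsilon w],\qquad U_\varepsilon=\{u_\varepsilon>0\},
\]
and let $J_\varepsilon$ be the corresponding criterion. Since it suffices to use stopping times bounded by some $T_n$, we have $u_\varepsilon\uparrow u_\delta$ as $\varepsilon\downarrow\delta$.

\begin{lemma}\label{L cost}
Suppose that $0\le\delta<\varepsilon\le2$ and that $u_\delta$ is finite. Then $U_\varepsilon$ is subcritical and its components belong to $\mathcal P$. Moreover, $u_\delta\le\hV$, and $u_\varepsilon\to u_\delta$ uniformly as $\varepsilon\downarrow\delta$. In particular, $v^D\le\hV$ for every subcritical domain $D$.
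\end{lemma}

\begin{proof}
By Lemma \ref{L regular}, $u_\delta$ and $u_\varepsilon$ are bounded and continuous in $\Omega$. Let $\tau_n$ be the stopping times of Lemma \ref{L DPP} a) for $u_\varepsilon$. Then
\[
u_\delta(x)\ge J_\varepsilon(x,\tau_n)+(\varepsilon-\delta)\E_x\int_0^{\tau_n}e^{-\rho_t}w(X_t)\,dt .
\]
Hence $(\varepsilon-\delta)G_{U_\varepsilon}w\le u_\delta$, and $U_\varepsilon$ is subcritical. By dominated convergence, $u_\varepsilon=G_{U_\varepsilon}(\Pi-\varepsilon w)\le v^{U_\varepsilon}$. Since the paths are continuous, the components of $U_\varepsilon$ belong to $\mathcal P$ and $u_\varepsilon\le\hV$. Letting $\varepsilon\downarrow\delta$ gives $u_\delta\le\hV$.

Choose a compact $K\subset\Omega$ with $\Omega\setminus K$ small, and let $S=\tau_{\Omega\setminus K}$. For $\tau\le T_n\wedge\tau_\Omega$, apply Lemma \ref{L DPP} c) to $u_\delta$, and then Lemma \ref{L DPP} b) to $u_\varepsilon$ at the time $\tau\wedge S$. With \eqref{small}, this gives
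\[
J_\delta(x,\tau)\le u_\varepsilon(x)+(\varepsilon-\delta)+2\max_K(u_\delta-u_\varepsilon).
\]
Uniform convergence follows from Dini's theorem on $K$.

For the last assertion take $\Omega=D$ and $\delta=0$, and note that $v^D\le u_0\le G_Dw$.
\end{proof}

The following is an inequality of Lewy--Stampacchia type. The density is constructed as in Motoo's theorem on additive functionals.

\begin{lemma}\label{L k}
Let $\Omega\Subset I$ be a domain and $|g|\le3w$. Let $u$ be either $V[\Omega,g]$ or $V[I,g]$, and suppose that $u$ is finite. Then there is a Borel function $k$ with $0\le k\le g^-\chi_{\Omega\cap\{u=0\}}$ such that
\begin{equation}\label{dynkin}
u(x)=\E_x\Big[e^{-\rho_\tau}u(X_\tau)+\int_0^\tau e^{-\rho_t}(g+k)(X_t)\,dt\Big]
\end{equation}
for all $x\in\Omega$, all $n$ and all stopping times $\tau\le\tau_\Omega\wedge T_n$. The identity also holds for $\tau=\tau_D$ when $D\subset\Omega$ is subcritical. Moreover, $k$ can be chosen so that
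\begin{equation}\label{increase}
P_y\Big\{\int_0^{t\wedge\tau_\Omega}k(X_s)\,ds>0\text{ for all }t>0\Big\}=1\qquad\text{whenever }k(y)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $S_l=T_l\wedge\tau_\Omega$ and
\[
Z_l=e^{-\rho_{S_l}}u(X_{S_l})+\int_0^{S_l}e^{-\rho_t}g(X_t)\,dt .
\]
By Lemma \ref{L regular}, $Z$ is right-continuous and bounded on bounded intervals. By Lemma \ref{L DPP} and the strong Markov property, $Z$ is an $\{\mathcal F_{S_l}\}$-supermartingale, while $Z_l+\int_0^{S_l}e^{-\rho_t}g^-(X_t)\,dt$ is a submartingale. The Doob--Meyer decomposition therefore gives an adapted process $\kappa$ such that $Z_l+\int_0^l\kappa_h\,dh$ is a martingale and
\[
0\le\kappa_l\le e^{-\rho_{S_l}}(g^-/w)(X_{S_l})\chi_{\{S_l<\tau_\Omega\}} .
\]
For $y\in\Omega$ define
\[
k(y)=g^-(y)\wedge\Big(w(y)\limsup_{j\to\infty}j\big(u(y)-\E_yZ_{1/j}\big)\Big),
\]
and put $k=0$ elsewhere. By Lebesgue's differentiation theorem, dominated convergence and the strong Markov property, for almost every $l$ we have almost surely
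\[
\kappa_l=\lim_jj\,\E_x[Z_l-Z_{l+1/j}\mid\mathcal F_{S_l}]=e^{-\rho_{S_l}}(k/w)(X_{S_l})\chi_{\{S_l<\tau_\Omega\}} .
\]
Undoing the time change and applying optional stopping at $\Lambda_\tau$ gives \eqref{dynkin}. It extends to $\tau_D$ by \eqref{resolvent} and dominated convergence.

We now modify $k$ twice without changing its integrals along paths. Let $U=\Omega\cap\{u>0\}$ and $S=\tau_U\wedge T_m$. The stopping times of Lemma \ref{L DPP} a) satisfy $\tau_n\wedge S\to S$. So part c) of that lemma gives
\[
u(x)\le\E_x\Big[e^{-\rho_S}u(X_S)+\int_0^Se^{-\rho_t}g(X_t)\,dt\Big].
\]
Comparing with \eqref{dynkin}, we see that $\int_0^{\tau_U}k(X_t)\,dt=0$ almost surely, for every starting point. Since $U$ is open, the Markov property at rational times gives $\int_0^{\tau_\Omega}(k\chi_U)(X_t)\,dt=0$. We may thus put $k=0$ on $U$.

Finally, almost every $t<\tau_\Omega$ with $k(X_t)>0$ is a point of right increase of $\int_0^{\cdot}k(X_s)\,ds$. By Fubini's theorem and the Markov property, $X$ spends no time before $\tau_\Omega$ in the Borel set of points $y$ at which \eqref{increase} fails. We put $k=0$ on that set.
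\end{proof}

\subsection{Proof of Theorem \ref{T general}}

For $\theta\in\,]0,1]$ let $V^\theta=V[I,\theta\Pi^+-\Pi^-]$. By the definition of $\gamma$, $\{V^\theta>0\}=C_\theta$. Let $\tau_n^\theta\uparrow\tau_{C_\theta}$ be the stopping times of Lemma \ref{L DPP} a) for $V^\theta$.

a) The function $\theta\mapsto\sup_{\tau\le T_n}(\theta\E_xA^+_\tau-\E_xA^-_\tau)$ is convex and Lipschitz on $[0,1]$, and it vanishes at $0$. The number $\E_xA^+_{\tau_n^\theta}$ is a subgradient at $\theta$. Hence
\[
\sup_{\tau\le T_n}J(x,\tau)=\int_0^1\E_xA^+_{\tau_n^\theta}\,d\theta ,
\]
and a) follows by monotone convergence.

b) Positive sets lie in $C$ because $v^D\le V$. Let $x\in I_0$ and $\theta<1$. The integrand in a) is non-decreasing, so $G_{C_\theta}\Pi^+(x)\le V(x)/(1-\theta)$. Since $0\le\theta\E_xA^+_{\tau_n^\theta}-\E_xA^-_{\tau_n^\theta}\to V^\theta(x)$, the number $G_{C_\theta}\Pi^-(x)$ is also finite, and
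\[
V^\theta(x)=G_{C_\theta}(\theta\Pi^+-\Pi^-)(x)\le G_{C_\theta}\Pi(x)\le V(x).
\]
By Lemma \ref{L DPP} b) and the optional section theorem, the process started in $I_0$ stays there until $\tau_I$. We may therefore replace $C_\theta$ by $C_\theta\cap I_0$ in the last display, and so this set is positive. The formula for $V(x)$ follows because $V^\theta\uparrow V$ as $\theta\uparrow1$.

Now let $D_n$ be positive sets with $\tau_{D_n}\to\tau_C$. The strong Markov property and $v^{D_n}\ge0$ give
\[
v^{D_n}(x)\ge J(x,\tau^1_m\wedge\tau_{D_n})\longrightarrow J(x,\tau_m^1)\qquad(n\to\infty).
\]
Letting $m\to\infty$ proves the last assertion.

c) If $G_C\Pi^-(x)<+\infty$, then $J(x,\tau_C)=\lim_nJ(x,\tau_n^1)=V(x)$. Conversely, let $\tau\in\mathcal T_x$ be optimal. Then $\tau\vee\tau_n^1\in\mathcal T_x$, and
\[
J(x,\tau\wedge\tau_n^1)=J(x,\tau_n^1)+J(x,\tau)-J(x,\tau\vee\tau_n^1)\ge J(x,\tau_n^1).
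\]
The minimality of $\tau_n^1$ gives $\tau\ge\tau_n^1$ for all $n$. Hence $\tau\ge\tau_C$ and $G_C\Pi^-(x)<+\infty$. \qed

\subsection{Proof of Theorem \ref{T maximal}}

The dichotomy is part of Lemma \ref{L regular}. Suppose that $V$ is finite.

a) Take domains $\Omega_n\Subset I$ increasing to $I$. The functions $V[\Omega_n,\Pi-w/n]$ increase to $V$. So the open sets $U_n$ on which they are positive increase to $C$. By Lemma \ref{L cost}, the components of $U_n$ belong to $\mathcal P$.

Let $D$ be a component of $C$ and $x\in D$. Every compact path in $D$ lies in some $U_n$, so the components of $U_n$ containing $x$ increase to $D$. Conversely, every increasing union of members of $\mathcal P$ is a connected subset of $C$. Thus the maximal domains are the components of $C$.

If sets $D^n\in\mathcal P$ increase to $D$, then $v^{D^{n+1}}-v^{D^n}=H_{D^n}v^{D^{n+1}}\ge0$. For $x\in D$, path continuity gives $\tau_{D^n}\uparrow\tau_D=\tau_C$. Hence $v^{D^n}(x)\uparrow V(x)$, by Theorem \ref{T general} b).

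b) If $V(y)=0$, then \eqref{growth} gives $0\le V\le NR\|\Pi\|_{B(y,R)}=o(R)$ on $B(y,R/4)$.

c) Fix a domain $\Omega\Subset I$, take $k$ from Lemma \ref{L k} with $u=V$, and put $f=\Pi+k$. It suffices to show that $f=0$ almost everywhere in $\Omega\setminus C$.

Almost every $y\in\Omega\setminus C$ is a density point of this set, and a Lebesgue point in the $L^d$ sense of $f/|\sigma|^2$ and $\Pi/|\sigma|^2$. Fix such a point, and put $c=f(y)/|\sigma(y)|^2$ and $B=B(y,R)$. As $R\to0$,
\[
\big\|f-c|\sigma|^2\big\|_B=o(R),\qquad \|\Pi\|_{B(y,2R)}=O(R).
\]
Every point of $\overline B$ is within distance $o(R)$ of a zero of $V$, uniformly. So \eqref{growth} gives $\sup_{\overline B}V=o(R^2)$. By \eqref{dynkin}, $G_Bf(y)=-H_BV(y)=o(R^2)$. Also $|G_Bf-G^0_Bf|\le G_B(w\,G^0_B|f|)=O(R^3)$. Therefore $c\,G_B^0(|\sigma|^2)(y)=o(R^2)$ by \eqref{K1}, and \eqref{exit} gives $c=0$. \qed

\subsection{Proof of Theorem \ref{T main}}

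Part b) follows from Theorem \ref{T maximal} a) and Example 1. For part a) we need two more lemmas. The first says that subcriticality survives small changes in the way the process is killed.

\begin{lemma}\label{L stable}
Let $\Omega\Subset I$ be open and let $D\subset\Omega$ be subcritical. For open sets $D_j\subset\Omega$ and Borel functions $q_j\ge0$, put
\[
m^j_t=\chi_{\{t<\tau_{D_j}\}}\exp\Big(-\int_0^tq_j(X_s)\,ds\Big).
\]
Suppose that for almost every $x\in\Omega$, $P_x$-almost surely, $m^j_t\to0$ for all $t>\tau_D$. Then, for large $j$, the function
$z_j(x)=\E_x\int_0^{\tau_\Omega}e^{-\rho_t}m^j_t\,d\Lambda_t$
is bounded.
\end{lemma}

\begin{proof}
Define $Q_jf(x)=\E_x\int_0^{\tau_\Omega}e^{-\rho_t-\Lambda_t}m_t^jf(X_t)\,d\Lambda_t$. Define $Q$ in the same way, with $\chi_{\{t<\tau_D\}}$ in place of $m^j_t$. Since $\rho+\Lambda\ge0$, \eqref{K1} gives
\begin{equation}\label{compact}
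Q_jf\le G^0_\Omega(wf)\le N\|wf\|_\Omega\qquad(f\ge0).
\end{equation}
By the Markov property, for $i\ge1$,
\begin{equation}\label{powers}
Q_j^i1(x)=\E_x\int_0^{\tau_\Omega}e^{-\rho_t-\Lambda_t}m^j_t\frac{\Lambda_t^{i-1}}{(i-1)!}\,d\Lambda_t .
\end{equation}
Thus $z_j=\sum_{i\ge1}Q_j^i1$, and it is enough to show that $\sup Q_j^i1<1$ for some $i$.

In the same way, the bounded function $z=1+G_Dw$ equals $\sum_{i\ge0}Q^i1$. Hence $Qz=z-1\le(1-1/\sup z)z$, and so $\sup Q^i1\to0$ as $i\to\infty$.

We have $\E_x\Lambda_{\tau_\Omega}^i\le i!\,(\sup G^0_\Omega w)^i$. So for fixed $i$ the functions $Q_j^i1$ are uniformly bounded, and the reverse Fatou lemma applies to \eqref{powers}. It gives $\limsup_jQ_j^i1\le Q^i1$ almost everywhere. Using \eqref{compact} and the reverse Fatou lemma again,
\[
\limsup_j\ \sup Q_j^{i+1}1\le N\limsup_j\|wQ_j^i1\|_\Omega\le N\|w\|_\Omega\sup Q^i1 .
\]
The right-hand side is less than $1$ for large $i$.
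\end{proof}

Fix a domain $\Omega\Subset I$. Call $y\in\Omega$ \emph{polar} if, from every other starting point, $X$ almost surely does not hit $y$ before $\tau_\Omega$. With measurable coefficients some points may fail to be polar even when $d\ge2$.

\begin{lemma}\label{L polar}
If $d\ge2$, almost every point of $\Omega$ is polar.
\end{lemma}

\begin{proof}
Fix $x_1\in\Omega$ and consider the finite measure $\nu(\Gamma)=G^0_\Omega(|\sigma|^2\chi_\Gamma)(x_1)$. Let $y\ne x_1$ be non-polar, and let $h(x)$ be the probability of hitting $y$ before $\tau_\Omega$. Since $\Omega\setminus\{y\}$ is connected, Lemma \ref{L Harnack} gives $h(x_1)>0$.

For small $R$ write $B=B(y,R)$, and let $a_R$ be the $P_{x_1}$-probability of hitting $\overline B$ before $\tau_\Omega$. Then $h(x_1)\le a_R\sup_{\partial B}h$, and $a_R\downarrow h(x_1)$ as $R\downarrow0$. So $\inf_{\partial B}(1-h)\to0$.

The sphere $\partial B$ is connected. It is covered by balls $B(z,R/8)$ with $z\in\partial B$, whose number depends only on $d$. Applying Lemma \ref{L Harnack} to $1-h$ in the balls $B(z,R/2)$, we get $p_R=\inf_{\partial B}h\to1$.

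Started at $y$, the process leaves $B$ and then returns to $y$ before $\tau_\Omega$ with probability at least $p_R$. The strong Markov property and \eqref{exit} give
\[
\nu(B(y,R))\ge h(x_1)\,\frac{R^2}{2}\sum_{i\ge0}p_R^{\,i}.
\]
Since $d\ge2$, it follows that $\nu(B(y,R))/R^d\to+\infty$. By the differentiation theorem for finite measures, this happens only on a Lebesgue-null set.
\end{proof}

Now let $d\ge2$, and fix $x_0\in I$ with $\hV(x_0)<+\infty$. We must prove that $V(x_0)\le\hV(x_0)$. By exhausting $I$, it suffices to prove $u_0(x_0)\le\hV(x_0)$ for each domain $\Omega\Subset I$ containing $x_0$. Put
\[
\varepsilon_*=\inf\{\varepsilon\in[0,2]:u_\varepsilon\text{ is finite}\},\qquad u=u_{\varepsilon_*}.
\]
Since $u_1=0$, we have $\varepsilon_*\le1$. Lemma \ref{L cost} gives $u_\varepsilon\le\hV$ for $\varepsilon_*<\varepsilon<2$, and hence $u\le\hV$. It therefore remains to show that $\varepsilon_*=0$.

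Suppose that $\varepsilon_*>0$. Since $u(x_0)$ is finite, $u$ is bounded and continuous in $\Omega$, by Lemma \ref{L regular}. Let $k$ be given by Lemma \ref{L k}, with $g=\Pi-\varepsilon_*w$. We will find a compact set $F\subset\{k>0\}$ whose removal from $\Omega$, together with finitely many polar points, leaves a subcritical set. This will allow us to lower $\varepsilon_*$.

Fix $N_0$ such that $G^0_\Omega f\le N_0\|f\|_\Omega$ for all $f\ge0$, and put
\[
\eta=\frac{\varepsilon_*}{2(N_0+1)},\qquad O=\{x\in\Omega:u(x)<\eta\}.
\]
By inner regularity of Lebesgue measure, there is a compact set
\[
F\subset\big(\{k>0\}\cap(\R\setminus\mathbb Q)^d\big)\setminus\{x_0\}\qquad\text{with}\qquad\|k\|_{\Omega\setminus F}\le\eta .
\]
Note that $u=0$ on $F$. Call a set \emph{perforated} if it has the form $\Omega\setminus(F\cup E)$, where $E$ is a finite union of disjoint closed balls contained in $O\setminus(F\cup\{x_0\})$. Balls of radius zero are allowed.

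\medskip\noindent
\emph{Step 1. Every perforated set $D$ is a domain containing $x_0$. If it is subcritical, then}
\begin{equation}\label{apriori}
G_Dw(x_0)\le1+2\hV(x_0)/\varepsilon_* .
\end{equation}
Since $d\ge2$, the open set $\Omega\setminus E$ is connected. Any two of its points with rational coordinates can be joined within it by a polygonal path with rational vertices and sides parallel to the axes. Every point of such a path has a rational coordinate, so the path avoids $F$. As $D$ is open and rational points are dense, $D$ is connected.

Suppose that $D$ is subcritical. We have $u\le\eta$ outside $D$, and $G_D^0k\le N_0\eta$. By \eqref{dynkin} and \eqref{resolvent}, on $D$,
\[
v^D=u-H_Du-G_Dk+\varepsilon_*G_Dw\ \ge\ \varepsilon_*G_Dw-(N_0+1)\eta\,(1+G_Dw)=\frac{\varepsilon_*}{2}(G_Dw-1).
\]
Since $v^D\le\hV$ by Lemma \ref{L cost}, this proves \eqref{apriori}.

\medskip\noindent
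\emph{Step 2. There is a subcritical perforated set whose balls have polar centres.}

By Lemma \ref{L cost}, there is $\varepsilon>\varepsilon_*$ such that the subcritical set $U_\varepsilon$ contains $\Omega\setminus O$. By Lemma \ref{L polar} and Vitali's covering theorem, there are at most countably many disjoint closed balls $\overline{B(y_i,R_i)}$, with polar centres, which lie in the open set $O\setminus(F\cup\{x_0\})$ and cover almost all of it. Let $D_j$ be the perforated set formed with the balls of index $i\le j$.

If $\tau_{U_\varepsilon}<\tau_\Omega$, the process stays in $O$ during some time interval starting at $\tau_{U_\varepsilon}$. It spends no time in null sets, so it visits $F$ or one of the balls arbitrarily soon after $\tau_{U_\varepsilon}$. Thus, almost surely, each $t>\tau_{U_\varepsilon}$ satisfies $t\ge\tau_{D_j}$ for large $j$. Lemma \ref{L stable}, with $q_j=0$, shows that some $D_n$ is subcritical. We fix this $n$.

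\medskip\noindent
\emph{Step 3. The balls can be shrunk to their centres.}

For $\lambda\in[0,1]$ consider the perforated set
\[
D(\lambda)=\Omega\setminus\Big(F\cup\bigcup_{i\le n}\{x:|x-y_i|\le\lambda R_i\}\Big).
\]
Let $\lambda_*$ be the infimum of those $\lambda$ for which $D(\lambda)$ is subcritical. If $\lambda_*=1$, then $D(\lambda_*)$ is subcritical by Step 2. Otherwise the open sets $D(\lambda)$ increase to $D(\lambda_*)$ as $\lambda\downarrow\lambda_*$, and so do their exit times. Then \eqref{apriori} and monotone convergence give $G_{D(\lambda_*)}w(x_0)<+\infty$. Since $D(\lambda_*)$ is connected, it is again subcritical, by Lemma \ref{L regular}.

Suppose that $\lambda_*>0$. Started at a boundary point $z$ of a ball, the process enters the open ball immediately. Indeed, by \eqref{K2} it does so before leaving $B(z,\varrho)$ with a probability bounded below as $\varrho\to0$. The exit time of $B(z,\varrho)$ tends to zero by \eqref{K1}, and Blumenthal's zero--one law applies.

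Take $\lambda_j\uparrow\lambda_*$ with $\lambda_j<\lambda_*$. By the preceding remark and the strong Markov property, almost surely each $t>\tau_{D(\lambda_*)}$ satisfies $t\ge\tau_{D(\lambda_j)}$ for large $j$. By Lemma \ref{L stable}, some $D(\lambda_j)$ is subcritical, contrary to the definition of $\lambda_*$. Hence $\lambda_*=0$, and $D(0)$ is subcritical.

\medskip\noindent
\emph{Step 4. The cost $\varepsilon_*$ can be lowered.}

The centres are polar, so $\tau_{D(0)}=\tau_{\Omega\setminus F}$ almost surely from every other starting point. Since $F\subset\{k>0\}$, \eqref{increase} shows that the hypothesis of Lemma \ref{L stable} holds with $D=D(0)$, $D_j=\Omega$ and $q_j=jk$. Write $K_t=\int_0^tk(X_s)\,ds$. We obtain $j\ge1$ and $M\in\,]0,+\infty[$ such that
\[
\E_x\int_0^{\tau_\Omega}e^{-\rho_t-jK_t}\,d\Lambda_t\le M\qquad\text{for all }x\in\Omega .
\]
Let $\tau\le\tau_\Omega\wedge T_m$ be a stopping time. Integrate the identity
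\[
1=e^{-jK_t}+j\int_0^te^{-j(K_t-K_s)}\,dK_s
\]
against $e^{-\rho_t}d\Lambda_t$ over $[0,\tau]$. Exchange the order of integration, extend the integrals in $t$ up to $\tau_\Omega$, and use the Markov property at $s$. This gives
\[
\E_x\int_0^\tau e^{-\rho_t}\,d\Lambda_t\le M+jM\,\E_x\int_0^\tau e^{-\rho_s}\,dK_s .
\]
On the other hand, \eqref{dynkin} and $u\ge0$ give
\[
J_{\varepsilon_*}(x,\tau)\le u(x)-\E_x\int_0^\tau e^{-\rho_s}\,dK_s .
\]
With $\delta=\min\{\varepsilon_*,1/(jM)\}>0$, the last two inequalities imply $J_{\varepsilon_*-\delta}(x,\tau)\le u(x)+\delta M$. The bound does not depend on $m$ or $\tau$, so $u_{\varepsilon_*-\delta}$ is finite. This contradicts the definition of $\varepsilon_*$. Hence $\varepsilon_*=0$, and the theorem is proved. \qed

\end{document}
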